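\documentclass[a4paper,11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,titlesec}
\usepackage[textwidth=15cm,textheight=22cm]{geometry}
\titleformat{\section}[block]{\large\bfseries}{\thesection.}{0.5em}{}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection.}{0.5em}{}[.]
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}\newcommand{\ZZ}{\mathbb Z}\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}\newcommand{\PP}{\mathbb P}\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}\newcommand{\cA}{\mathcal A}\newcommand{\cL}{\mathcal L}
\newcommand{\g}{\mathfrak g}\newcommand{\h}{\mathfrak h}\newcommand{\fsl}{\mathfrak{sl}}
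\DeclareMathOperator{\rk}{rk}\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\PGL}{PGL}\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\ad}{ad}

\title{Generic Ranks in Elliptic Convolution, Fractional Charges,\\ and Twenty-five-point Sheaves of $E_8$-type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For each of the five simply connected exceptional groups, we determine all generic ranks of the perverse sheaves on a complex elliptic curve which have this group as convolution Tannaka group. In the smallest representations of $G_2,F_4,E_6,E_7,E_8$, the least ranks are $2,3,3,4,12$. The group $E_8$ occurs in its adjoint representation in rank $r$ if and only if $r>10$ and $r$ is divisible by $10$, $12$ or $15$. For every simply connected simple group, we show that the rank is a rational multiple of the Dynkin index, with denominator dividing a dual Kac label.
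\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Let $E$ be a complex elliptic curve with group law $a\colon E\times E\to E$. The perverse sheaves on $E$ without smooth subobjects or quotients are stable under the product
\[
K_1*K_2=Ra_*(K_1\boxtimes K_2),
\]
and they form a neutral Tannakian category with fibre functor $H^0(E,-)$, see Katz \cite{Katz} and Kr\"amer--Weissauer \cite{KW}. An irreducible local system $\cL$ on an open subset $j\colon E^\circ\hookrightarrow E$ which does not extend to $E$ thus defines a reductive group, the \emph{Tannaka group} of $K=j_*\cL[1]$, acting irreducibly on $H^1(E,j_*\cL)$. The simplest invariant of $K$ is its \emph{generic rank} $\rk K$, the rank of $\cL$. This paper deals with the inverse problem for these two data together: \emph{in which ranks does a given exceptional group occur?}

Katz found sheaves of rank two with group $G_2$ by means of Beauville's elliptic surfaces \cite{Katz}. Collas, Dettweiler, Reiter and Sawin extended this to all their seven-point sheaves \cite{CDRS}. In their proof the rank already serves as an obstruction: a sheaf for the seven-dimensional representation of $\PGL_2$ has rank divisible by $14$. In higher dimension, $E_6$ arises from the Fano surface of a cubic threefold \cite{KrE6,KLM}, and the generic ranks of convolution powers are studied in \cite{KrHP}. We know of no published example on an elliptic curve for $F_4$, $E_6$, $E_7$ or $E_8$.

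\bigskip

We give the complete answer (Thm.~\ref{main}). \emph{Let $G$ be simply connected of exceptional type and let $V$ be a nontrivial irreducible representation of least dimension. On any complex elliptic curve, the pair $(G,V)$ comes from an irreducible perverse sheaf of generic rank $r$ if and only if $r$ is as in Tab.~\ref{ranks}.} The ranks for any other representation follow by proportionality. Every sheaf of type $E_8$ and rank $12$ is singular exactly at the twenty-five points of $E[5]$ (Cor.~\ref{25}).

\begin{table}[h]\centering
\begin{tabular}{cccl}\toprule
$G$&$\dim V$&Dynkin index&Ranks which occur\\\midrule
$G_2$&$7$&$2$&$r>1$\\
$F_4$&$26$&$6$&$r>2$, divisible by $2$ or $3$\\
$E_6$&$27$&$6$&$r>2$, divisible by $2$ or $3$\\
$E_7$&$56$&$12$&$r>3$, divisible by $3$ or $4$\\
$E_8$&$248$&$60$&$r>10$, divisible by $10$, $12$ or $15$\\\bottomrule
\end{tabular}
\caption{Generic ranks for the exceptional groups}\label{ranks}
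\end{table}

The table is governed by one number. For any simple group the rank is proportional to the Dynkin index, and we call the ratio the \emph{charge}. It need not be an integer, but for a simply connected group \emph{its denominator divides a label of the affine Dynkin diagram} (Thm.~\ref{denom}). This is the behaviour of instanton numbers in gauge theory, where the same denominators appear as Chern--Simons invariants of commuting triples \cite{BFM,KS}. Our building blocks are sheaf-theoretic analogues of the twisted fields of 't~Hooft \cite{tH}, and we place them in the exceptional groups in the way that Heisenberg pairs are placed there in \cite{BFM,KS,SS}. No gauge theory enters the proofs. The sheaves are obtained by deformation, and we do not claim that they are of geometric origin.

\bigskip

The paper is organized as follows. Section~\ref{s1} recalls the Tannakian setting, defines the charge and gives two local bounds for the rank. In Section~\ref{s2} we bound the denominator of the charge, by extending the Mellin transform to a family of principal bundles on $\PP^1$. Section~\ref{s3} gives a criterion for enlarging a Tannaka group by a deformation which keeps the rank. In Section~\ref{s4} we construct sheaves of fractional charge, exclude the smallest admissible charge, and prove Thm.~\ref{main}.

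\bigskip

\noindent\emph{Convention.} Sheaves have complex coefficients and are taken in the analytic topology. For a simple group $G$ with Lie algebra $\g$, we write $\alpha_1,\dots,\alpha_l$ for the simple roots and $\alpha_0=-\theta$ for the lowest root. The \emph{marks} $a_i$ and the \emph{labels} $a_i^\vee$ are defined by $\sum_{i=0}^l a_i\alpha_i=0$, $\sum_{i=0}^l a_i^\vee\alpha_i^\vee=0$ and $a_0=a_0^\vee=1$. The invariant form is normalized by $(\theta^\vee,\theta^\vee)=2$. The Dynkin index $d_U$ of a representation $U$ is given by $\tr_U(XY)=d_U(X,Y)$, so that $d_\g=2h^\vee$.

\section{Generic Rank and Charge}\label{s1}

\subsection{The Convolution Category}
Let $\cP$ be the category of perverse sheaves on $E$ with no nonzero smooth subobject or quotient. For $K\in\cP$ and any rank one local system $\mathcal N$ on $E$, the complex $R\Gamma(E,K\otimes\mathcal N)$ is concentrated in degree $0$. We use the following facts from \cite{Katz,KW}. The category $(D^b_c(E),*)$ is rigid symmetric monoidal, with unit the skyscraper sheaf $\delta_0$ and dual $K^\vee=[-1]^*DK$. The subcategory $\cP$ is stable under these operations, it is equivalent to the quotient of the category of perverse sheaves by the smooth ones, and it is Tannakian with fibre functor $\omega=H^0(E,-)$.

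The semisimple perverse sheaves in $\cP$ correspond to the representations of a pro-reductive group $\Pi=\Pi_E$. A homomorphism $\rho\colon\Pi\to H$ to a reductive group assigns a sheaf $K_U$ to each representation $U$ of $H$. If $\rho$ is surjective and $U$ is faithful, the Tannaka group of $K_U$ is $H$. Every Tannaka group of a semisimple object arises in this way.

The rank satisfies the following formula of Katz, for which we refer to \cite{CDRS}, Lem.~1.2.4:
\begin{equation}\label{leibniz}
\rk(K_1*K_2)=\rk K_1\cdot\dim\omega(K_2)+\dim\omega(K_1)\cdot\rk K_2 .
\end{equation}
The objects of rank zero are the sums of skyscraper sheaves. By \eqref{leibniz} an invertible object has rank zero, so the characters of $\Pi$ are exactly the $\delta_p$ for $p\in E$.

\subsection{The Dynkin Index}
We combine \eqref{leibniz} with the second Adams operation. Kr\"amer has used Adams operations in a similar way for characteristic cycles \cite{KrII}.

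\begin{prop}\label{casimir}
Let $\rho\colon\Pi\to H$ be a homomorphism to a reductive group with Lie algebra $\h$. There is an element $\Omega\in(\Sym^2\h)^H$ such that $\rk K_U=\tr_U(\Omega)$ for all $U$.
\end{prop}

\begin{proof}
Put $D(U)=\rk K_U$ and $K=K_U$. The stalk of $K*K$ at a general point $p$ is $R\Gamma(a^{-1}(p),K\boxtimes K)$, and it lies in degree $-1$. The involution exchanging the factors has four fixed points on $a^{-1}(p)$. At each of them its alternating trace on the stalk is $-\rk K$. The Lefschetz formula for a map of finite order gives
\[
D(\Sym^2U)-D(\Lambda^2U)=4D(U).
\]
By \eqref{leibniz}, $D$ extends to a derivation of $\CC[H]^H$ at the identity. The completion of this ring at the identity is $\CC[[\h]]^H$, and $D$ is a continuous linear form on it. The operation $\Sym^2-\Lambda^2$ multiplies homogeneous elements of degree $n$ by $2^n$. Hence $D$ vanishes in all degrees $n\neq2$.
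\end{proof}

\begin{defn}
For a simple group $G$ and $\rho\colon\Pi\to G$, the \emph{charge} of $\rho$ is the rational number $k\geq0$ with $\rk K_U=k\,d_U$ for all $U$.
\end{defn}

A surjection has positive charge. Isogenies produce multiples of a given charge.

\begin{lem}\label{isog}
Let $f\colon E'\to E$ be an isogeny of degree $d$ and let $\rho'\colon\Pi_{E'}\to H$ be surjective. Assume that no $\delta_p$ with $0\neq p\in\ker f$ comes from a character of $H$. Then $U\mapsto f_*K_U$ defines a surjection $\Pi_E\to H$, and all ranks are multiplied by $d$.
\end{lem}

\begin{proof}
The tensor functor $f_*$ commutes with $\omega$ and preserves semisimplicity. It is fully faithful on the $K_U$, because $\Hom(f_*K_1,f_*K_2)=\bigoplus_{p\in\ker f}\Hom(\delta_p,K_1^\vee*K_2)$.
\end{proof}

\subsection{Vanishing Cycles and Extensions}\label{van}
Let $\Phi_p(K)$ be the vanishing cycles of $K$ at $p$ with respect to a flat coordinate, and let $\mu$ be their monodromy. If $K=j_*\cL[1]$ has nearby stalk $\Psi$ and local monodromy $T$ at $p$, then $\Phi_p(K)=\Psi/\Psi^T$ and $\mu$ is induced by $T$. The Thom--Sebastiani isomorphism \cite{Massey}
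\[
\Phi_p(K_1*K_2)\simeq\bigoplus_{p_1+p_2=p}\Phi_{p_1}(K_1)\otimes\Phi_{p_2}(K_2)
\]
respects the monodromies and makes $\Phi=\bigoplus_p\Phi_p$ a fibre functor. Given $\rho\colon\Pi\to G$, we may therefore identify $\Phi(K_U)$ with $U$, and then $\mu\in G$. Choose coordinates $E=\RR^2/\ZZ^2$. There are elements $g_1,g_2\in G$ acting on $\Phi_{(u,v)}$ by $e^{2\pi iu}$ and $e^{2\pi iv}$. The three elements $g_1,g_2,\mu$ commute.

Extension groups are always taken in $D^b_c(E)$. For $K_1,K_2\in\cP$ and $i\colon\{0\}\to E$, rigidity gives
\begin{equation}\label{ext}
\Ext^n(K_1,K_2)=\Ext^n(\delta_0,K_1^\vee*K_2)=H^n\bigl(i^!(K_1^\vee*K_2)\bigr),
\end{equation}
which vanishes for $n\geq2$. For $K=j_*\cL[1]$, the space $\Ext^1(\delta_0,K)$ is the space of coinvariants $\Psi_T$ at the origin. Thus
\begin{equation}\label{ext1}
\dim\Ext^1(\delta_0,K)=\rk K-\dim\Phi_0(K).
\end{equation}

\begin{lem}\label{local}
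Let $G$ be simple, let $\rho\colon\Pi\to G$ be surjective, and write $\Phi_p=\Phi_p(K_\g)$. Then
\[
\rk K_\g\geq\dim\Phi_p+\dim\Phi_p^\mu\quad\text{for all }p,\qquad
\rk K_\g\geq\dim\Phi_0+\dim\Phi_0^\mu+2 .
\]
\end{lem}

\begin{proof}
The sheaf $K=K_\g$ is of the form $j_*\cL[1]$. The map $T-1$ embeds $\Phi_p^\mu$ into $\Psi^T$, which gives the first inequality.

Taking vanishing cycles of an extension defines a map from $\Ext^1(\delta_0,K)=\Psi_T$ to the coinvariants $(\Phi_0)_\mu$. It is induced by $\Psi\to\Phi_0$, so it is surjective. By \eqref{ext1} it suffices to find a plane in its kernel.

For $b\in H^1(E,\CC)$, let $\mathcal N_b$ be the local system over $\CC[s]/s^2$ with monodromy $1+sb$. The deformation $K\otimes\mathcal N_b$ has a class $e_b\in\Ext^1(K,K)$. The determinant of $\cL\otimes\mathcal N_b$ shows that $e_b\neq0$ for $b\neq0$. Twisting by $\mathcal N_b$ commutes with convolution, so the bracket $\Lambda^2K\to K$ extends to this deformation. This says that $e_b$ is killed by the map induced by the Chevalley--Eilenberg differential $\End\g\to\Hom(\Lambda^2\g,\g)$. The kernel of this differential is the direct summand $\ad\g$. Hence $e_b\in\Ext^1(\delta_0,K)$. Finally, twisting changes neither $\Phi$ nor $\mu$, so $e_b$ maps to zero in $(\Phi_0)_\mu$.
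\end{proof}

\section{The Mellin Transform and Denominators of Charges}\label{s2}

In this section $G$ is simple and simply connected, and $\rho\colon\Pi\to G$ has charge $k$. We fix coordinates on $E$ and call the second coordinate on $\RR^2$ the \emph{height}. After conjugation, $g_2=\exp(2\pi i\eta)$ with $\eta$ in the closed fundamental alcove. Let $J\subsetneq\{0,\dots,l\}$ index the walls which contain $\eta$. The centralizer $L$ of $g_2$ is connected and reductive, with simple roots $\alpha_j$ for $j\in J$.

\subsection{Two Filtrations}
Let $\pi\colon\RR^2\to E$ be the projection. The complex $R\Gamma_c(\RR^2,\pi^*K_U)$ is perfect over $\CC[x^{\pm1},y^{\pm1}]$, where $x$ and $y$ are the translations by $(1,0)$ and $(0,1)$. Its fibres are the complexes $R\Gamma(E,K_U\otimes\mathcal N)$. It is therefore a projective module $M=M(U)$ in degree $0$, the \emph{Mellin transform} of $K_U$. By the K\"unneth formula, $U\mapsto M(U)$ is a tensor functor.

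Let $s$ be different from the heights of the singular points. Denote by $M^{>s}$ and $M^{<s}$ the groups $H^0_c$ of $\pi^*K_U$ on the two open half-planes bounded by the line of height $s$.

\begin{lem}\label{cut}
The map $M^{>s}\oplus M^{<s}\to M$ is injective. Its cokernel is a $\CC[x^{\pm1}]$-module of length $\rk K_U$.
\end{lem}

\begin{proof}
The compactly supported cohomology of $\pi^*K_U$ on the line has dimension $\rk K_U$ and lies in degree $0$. It remains to see that $H^1_c$ vanishes on each half-plane. Its dual is the space of sections of $\mathcal H^{-1}(\pi^*DK_U)$ on that half-plane. This space has finite dimension, and it injects into the corresponding space for a smaller half-plane. By periodicity these injections are bijective. So all sections extend to $\RR^2$, and they span a smooth subobject of $DK_U$, which must be zero.
\end{proof}

For $\sigma\in\RR$ and small $\varepsilon>0$, put $M^{\geq\sigma}=M^{>\sigma-\varepsilon}$ and $M^{>\sigma}=M^{>\sigma+\varepsilon}$, and define $M^{\leq\sigma}$ and $M^{<\sigma}$ likewise. Each of the quotients
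\[
\gr^+_\sigma=M^{\geq\sigma}/M^{>\sigma},\qquad \gr^-_\sigma=M^{\leq\sigma}/M^{<\sigma}
\]
is the sum of the vanishing cycles at the points of $\RR^2$ of height $\sigma$. Heights add under the group law, so both filtrations are multiplicative. The induced products on $\gr^\pm$ are the Thom--Sebastiani isomorphisms.

Fix $x_0\in\CC^\times$ and extend scalars from $\CC[x^{\pm1}]$ to $\cO=\CC[[x-x_0]]$, keeping the notation. Let $F$ be the fraction field of $\cO$. A choice of $\log x\in\cO$ defines all real powers of $x$. Rescaling the vanishing cycles at $(u,v)$ by the power $x^{-u}$ gives isomorphisms of graded tensor functors
\[
\gr^\pm M(U)\simeq U[y^{\pm1}]\otimes\cO ,
\]
where the weight space $U^\lambda y^n$ has degree $\lambda(\eta)+n$.

By Lem.~\ref{cut}, the two filtrations are opposite on $M_F=M\otimes F$. They are exhaustive, so they define a grading of $M_F$ and identify it with both $\gr^+_F$ and $\gr^-_F$. The resulting graded tensor automorphism of $U[y^{\pm1}]\otimes F$ is an element of $L(F)$. We apply the Cartan decomposition and change the two identifications by elements of $L(\cO)$. This gives a cocharacter $\nu=\nu(x_0)$ and an identification $M_F=U[y^{\pm1}]\otimes F$ such that
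\begin{equation}\label{lattices}
\gr^+=\bigoplus_{\lambda,n}U^\lambda y^n\otimes\cO,\qquad
\gr^-=\bigoplus_{\lambda,n}U^\lambda y^n\otimes(x-x_0)^{\lambda(\nu)}\cO .
\end{equation}
Let $n_s(U)$ be the $\cO$-length of $M/(M^{>s}\oplus M^{<s})$. Comparing lattices modulo $M^{>\sigma}\oplus M^{<\sigma}$ gives
\begin{equation}\label{jump}
n_{\sigma+\varepsilon}(U)-n_{\sigma-\varepsilon}(U)=\sum_{\lambda(\eta)\in\sigma+\ZZ}\dim U^\lambda\cdot\lambda(\nu).
\end{equation}

\subsection{A Bundle on the Projective Line}
We need the following theorem on the stack $\mathrm{Bun}_G$ of $G$-bundles on $\PP^1$ \cite{KNR,LS,Sorger}. Its Picard group is infinite cyclic, and the determinant of cohomology for a representation $U$ is the $d_U$-th power of a generator.

\begin{lem}\label{theta}
Let $\cA$ be a vector bundle of Lie algebras on $\PP^1_\cO$ whose geometric fibres are of type $\g$. If $R\Gamma(\cA(-1))$ is torsion, then the length of $H^1(\cA(-1))$ is divisible by $2h^\vee$.
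\end{lem}

\begin{proof}
The bundle is trivial on the geometric generic fibre. Since $\PP^1_\cO$ is simply connected, $\cA$ comes from a bundle for the adjoint group. The obstruction to lifting it to $G$ is detected on any geometric fibre, so $\cA$ comes from an $\cO$-point of $\mathrm{Bun}_G$.

The length in question is the order of vanishing at this point of the canonical section $\vartheta$ of the inverse determinant of cohomology. This section is invertible on the open substack $BG$ of trivial bundles. Line bundles on $BG$ are trivial and functions on it are constant. Hence $\vartheta$ is the $2h^\vee$-th power of a rational section of a generator of the Picard group. That section is regular because $\mathrm{Bun}_G$ is smooth.
\end{proof}

\begin{prop}\label{congr}
For every $x_0$ there is an integer $\kappa$, independent of $s$, such that
\[
n_s(\g)=2h^\vee\kappa+\sum_{\alpha\ \mathrm{root}}\lceil s-\alpha(\eta)\rceil\,\alpha(\nu).
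\]
\end{prop}

\begin{proof}
Take $U=\g$. In $M_F=\g[y^{\pm1}]\otimes F$ consider the subspaces
\[
A=\g[y]\otimes F,\qquad B=y^{-1}\g[y^{-1}]\otimes F .
\]
We claim that the associated graded of $M\cap A$ for the decreasing filtration is $\gr^+\cap A$.

Choose $Z$ in the Cartan subalgebra of $\g$ such that the roots take distinct nonzero values on it. Lift $Z$ to $\widetilde Z\in M^{\geq0}$. As $|\alpha(\eta)|\leq1$ for all roots, the elements of positive degree lie in $A$. So $\widetilde Z\in A$, and $\ad\widetilde Z$ preserves $A$. Take $C$ large. On the finite free module $M^{\geq-C}/M^{>C}$, the eigenvalues of $\ad\widetilde Z$ are the constants $\alpha(Z)$, where $\alpha$ is a root or zero. The projectors onto the generalized eigenspaces are therefore defined over $\cO$.

Let $e\in\g^\alpha y^n$ with $n\geq0$, and let $\sigma$ be its degree. Lift $e$ to $M^{\geq\sigma}$ and apply the projector for $\alpha(Z)$. The result is still a lift of $e$. Its image in $M_F/A$ lies in the generalized eigenspace for $\alpha(Z)$. The graded pieces of this eigenspace are the $\g^\alpha y^{n'}$ with $n'<0$, and these have degree less than $\sigma$. So the image is zero, and the claim follows. The same argument shows that the associated graded of $M\cap B$ for the increasing filtration is $\gr^-\cap B$.

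The Lie algebras $M\cap A$ and $y(M\cap B)$ are finitely generated over $\cO[y]$ and $\cO[y^{-1}]$ respectively, because $A$ and $yB$ are finitely generated over $F[y]$ and $F[y^{-1}]$. Both localize to $M$. By the claim, their fibres at $y=0$ and $y=\infty$ are filtered Lie algebras with associated graded isomorphic to $\g\otimes\cO$. These fibres are thus free over $\cO$, and of type $\g$ by the rigidity of $\g$. The other fibres are of type $\g$ because $M$ is a tensor functor. So the two modules glue to a bundle $\cA$ of Lie algebras on $\PP^1_\cO$. The \v Cech complex of $\cA(-1)$ is
\[
(M\cap A)\oplus(M\cap B)\longrightarrow M .
\]
By Lem.~\ref{theta}, its cokernel has length $2h^\vee\kappa$ for an integer $\kappa$.

Now compare $(M\cap A)\oplus(M\cap B)$ with $M^{>s}\oplus M^{<s}$. Modulo $M^{>C}\oplus M^{<-C}$ they are lattices in the same $F$-space, and their relative index can be read off from the graded pieces. For each root $\alpha$, passing from the first lattice to the second moves $\lceil s-\alpha(\eta)\rceil$ of the lines $\g^\alpha y^n$, counted with sign, from $\gr^+$ to $\gr^-$. By \eqref{lattices} each of them contributes $\alpha(\nu)$.
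\end{proof}

\subsection{The Denominator Theorem}
We now let $x_0$ vary.

\begin{thm}\label{denom}
For every $i\notin J$ one has $a_i^\vee k\in\ZZ$.
\end{thm}

\begin{proof}
Let $U$ be faithful. For all but finitely many $x_0$, all the $n_s(U)$ vanish; then $\gr^+=\gr^-$, so $\nu(x_0)=0$ and $\kappa(x_0)=0$. We now write $\nu$ and $\kappa$ for the sums over all $x_0$. Thus $\nu$ lies in the coroot lattice.

By Lem.~\ref{cut}, the sum of the lengths $n_s(U)$ is $\rk K_U$, for every $U$ and $s$. Integrate the formula of Prop.~\ref{congr} over $0\leq s\leq1$. Since $\int_0^1\lceil s-t\rceil\,ds=1-t$, we obtain
\[
2h^\vee k=2h^\vee\kappa-\sum_\alpha\alpha(\eta)\alpha(\nu),\qquad\text{that is,}\qquad k=\kappa-(\eta,\nu).
\]
The sum over $x_0$ of the left side of \eqref{jump} is zero. Hence the derivative at $g_2$, in the direction $\nu$, of the character of any $U$ vanishes. The stabilizer of $g_2$ in the Weyl group is the Weyl group $W_L$ of $L$. So the differentials of the characters at $g_2$ span the $W_L$-invariant linear forms. It follows that $\nu=\sum_{j\in J}c_j\alpha_j^\vee$ with $c_j\in\QQ$.

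Put $c_i=0$ for $i\notin J$. The only relation among $\alpha_0^\vee,\dots,\alpha_l^\vee$ is given by the labels, and $\nu$ is integral. So there is $c\in\QQ$ with $c_j\equiv c\,a_j^\vee\pmod\ZZ$ for all $j$. In particular $c\,a_i^\vee\in\ZZ$ for $i\notin J$. Finally, $(\eta,\alpha_j^\vee)=0$ for $0\neq j\in J$, and $(\eta,\alpha_0^\vee)=-1$ if $0\in J$. Therefore $k\equiv c_0\equiv c\pmod\ZZ$.
\end{proof}

\section{Deformations of Tannaka Groups}\label{s3}

From now on $G$ is simply connected of exceptional type. We fix a nontrivial irreducible representation $V$ of least dimension; it is faithful.

\subsection{Lifting the Bracket}
Let $\rho\colon\Pi\to G$ be any homomorphism. Then $K_\g$ is a Lie algebra for the convolution product, and $K_V$ is a module over it. We deform them by the usual obstruction calculus for Lie algebras \cite{NR}.

\begin{lem}\label{lift}
Let $c\in\Ext^1(\delta_0,K_\g)$. The Lie algebra $K_\g$ and its module $K_V$ have flat deformations over $\CC[[s]]$ such that the first-order deformation of $K_\g$ has class $\ad(c)\in\Ext^1(K_\g,K_\g)$.
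\end{lem}

\begin{proof}
We lift from $\CC[s]/s^n$ to $\CC[s]/s^{n+1}$, convolution being taken over the coefficient ring. A convolution of flat deformations is again perverse and flat, since this holds modulo $s$. By \eqref{ext}, a deformation of an object $K\in\cP$ always lifts, and the lifts form a torsor under $\Ext^1(K,K)$.

Let $C^j$ be the sheaf attached to $\Hom(\Lambda^j\g,\g)$. The Chevalley--Eilenberg complex of $\g$ with adjoint coefficients is exact, hence split exact as a complex of $G$-modules. So the complexes $\Hom(\delta_0,C^\bullet)$ and $\Ext^1(\delta_0,C^\bullet)$ are exact.

Choose a lift of the sheaf underlying the Lie algebra. The obstruction to lifting the bracket lies in $\Ext^1(\delta_0,C^2)$. Its differential is the obstruction to lifting the Jacobi expression. That expression is the zero morphism, so the obstruction is a cocycle. Changing the lift by $e\in\Ext^1(\delta_0,C^1)$ changes it by $\pm de$. We can thus choose the lift so that the bracket lifts, and for $n=1$ we can take the cocycle $\ad(c)$. The Jacobi expression of the lifted bracket is $s^n$ times a cocycle in $\Hom(\delta_0,C^3)$. We remove it by correcting the bracket.

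For the module, use the complex $\Hom(\Lambda^\bullet\g,\End V)$ in the same way. The two obstructions now lie in degrees $1$ and $2$, where this complex is exact by Whitehead's lemmas.

The singular sets do not change in this process. Perverse sheaves with a fixed singular set are given by finitely many matrices, so we can pass to the limit.
\end{proof}

\subsection{A Criterion for Surjectivity}
Let $H$ be the image of $\rho$. Let $\mathfrak w\subset\g$ be the sum of the irreducible $H$-submodules $U$ with $\Ext^1(\delta_0,K_U)\neq0$.

\begin{prop}\label{deform}
Assume that $\mathfrak w$ generates the Lie algebra $\g$ and that $Z_G(H)^0\subset H$. Then there is a surjection $\Pi\to G$ with the same charge as $\rho$.
\end{prop}

\begin{proof}
Since $\mathfrak w\neq0$, the charge is positive and $H$ is infinite.

\emph{Choice of $c$.} Let $N$ be a proper closed subgroup of $G$ containing $H$. Then $\Lie N$ does not contain $\mathfrak w$, so $\Ext^1(\delta_0,K_{\Lie N})$ is a proper subspace of $\Ext^1(\delta_0,K_\g)$. We claim that some $c$ lies in none of these subspaces.

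If $N^0$ is not reductive, then $N$ lies in a proper parabolic subgroup by the Borel--Tits theorem. Otherwise it lies in the normalizer of the connected reductive group $N^0$, and this normalizer is proper. So it suffices to consider parabolic subgroups and such normalizers, and these fall into countably many conjugacy classes. For a subgroup $N\supset H$, the tangent space of $(G/N)^H$ at the base point is $\g^H/(\Lie N)^H$. It is zero because $\g^H\subset\Lie H$. The same holds at every fixed point, so only finitely many conjugates of $N$ contain $H$. A complex vector space is not a countable union of proper subspaces, which proves the claim.

\emph{The generic fibre.} Take the deformation of Lem.~\ref{lift} for this $c$. Extend scalars to an algebraic closure of $\CC((s))$, and identify that field with $\CC$. We obtain a Lie algebra $K'_\g$ and a module $K'_V$, of the same ranks as $K_\g$ and $K_V$. They lie in $\cP$, since a smooth subobject or quotient would specialize to one. By rigidity, $\omega(K'_\g)\simeq\g$ and $\omega(K'_V)\simeq V$. The Tannaka group $G'$ of $K'_\g\oplus K'_V$ preserves the bracket and the action. Hence $G'\subset G\cdot\CC^\times\subset\mathrm{GL}(V)$.

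We show that $K'_\g$ is irreducible. A proper nonzero subobject would be defined over some $\CC((u))$ with $u^e=s$. Its saturation over $\CC[[u]]$ would reduce to $K_U$ for an $H$-submodule $0\neq U\neq\g$. Modulo $u^e$ the deformation is trivial, so the subobject is the graph of a morphism divisible by $u$. An automorphism congruent to the identity modulo $u$ makes this subobject constant, and it does not change the class $\ad(c)$ of the deformation modulo $u^{e+1}$. As the subobject lifts, the image of $\ad(c)$ in
\[
\Ext^1(K_U,K_{\g/U})=\Ext^1(\delta_0,K_{\Hom(U,\g/U)})
\]
vanishes. The kernel of $\g\to\Hom(U,\g/U)$ is the Lie algebra of the stabilizer of $U$, which is a proper subgroup containing $H$. This contradicts the choice of $c$.

\emph{Conclusion.} The image of $G'$ in the adjoint group acts irreducibly on $\g$. It is infinite by Prop.~\ref{casimir}, as $\rk K'_\g>0$. Its Lie algebra is a nonzero submodule of $\g$, hence equal to $\g$. Thus $G\subset G'$. Let $z$ be the order of the centre of $G$. The character $g\lambda\mapsto\lambda^z$ of $G\cdot\CC^\times$ has kernel $G$, and its restriction to $G'$ is some $\delta_p$. If $zp'=-p$, then $K'_V*\delta_{p'}$ has Tannaka group $G$.
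\end{proof}

\section{Sheaves with Exceptional Tannaka Group}\label{s4}

\subsection{Sheaves Singular at the Torsion Points}
Let $2\leq m\leq6$. A \emph{Heisenberg pair} in $\SL_n$ is a pair of matrices whose commutator is a primitive $n$-th root of unity. Such pairs exist for every primitive root, and they act irreducibly. The order of each matrix divides $n^2$. Put
\[
\Lambda_m=\langle X,Y,C\mid C\text{ central},\ [X,Y]=C,\ C^m=X^{m^2}=Y^{m^2}=1\rangle .
\]
For a primitive $m$-th root of unity $\zeta$, put $H_m=(\Lambda_m\times\SL_m)/\langle(C,\zeta^{-1})\rangle$.

\begin{prop}\label{toron}
For some $\zeta$ there is a surjection $\Pi\to H_m$ such that $\rk K_U=d_U/m$ for all $U$, where $d_U$ is the Dynkin index for $\SL_m$. The characters of $H_m$ correspond to the points of $E[m^2]$.
\end{prop}

\begin{proof}
A Heisenberg pair defines an irreducible local system $\mathcal V$ of rank $m$ on $E\setminus\{0\}$. Its pullback under $[m]$ has scalar monodromy. So it equals $\cL^{\oplus m}$, where $\cL$ has rank one and is singular exactly at $E[m]$. The system $\cL$ is isomorphic to its translates by $E[m]$, and $[m]_*\cL=\mathcal V^{\oplus m}$ by Frobenius reciprocity. Put $K=j_*\cL[1]$, so that $\dim\omega(K)=m^2$, and let $\Gamma$ be its Tannaka group.

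By Prop.~\ref{casimir}, the algebra $R$ of $\Gamma^0$-endomorphisms of $\omega(K)$ corresponds to a sum of skyscraper sheaves. Hence
\[
R=\bigoplus_{p\in E[m]}\Hom(K*\delta_p,K)=\End([m]_*K)\simeq\End(\CC^m).
\]
So $\omega(K)=\CC^m\otimes W$, where $W$ has dimension $m$ and is irreducible under $\Gamma^0$. The summands of $R$ are lines, and $\Pi$ acts on them by the characters $\delta_p$. As $R$ has trivial centre, these lines are spanned by the monomials in a Heisenberg pair $X,Y$, whose commutator we call $\zeta$. The group $\Pi$ acts on $R$ through conjugation by these monomials.

Let $\h\subset\fsl(W)$ be the Lie algebra of the image of $\Gamma$ in $\PGL(W)$. We claim that $\h=\fsl(W)$. By \eqref{leibniz}, the representation $R\otimes\End W$ has rank $2m^2$, so $\fsl(W)$ has rank $2$. It has no $\h$-invariants, so all its constituents have positive rank. If $\h\neq\fsl(W)$, then $\h$ and $\h^\perp$ are both irreducible under $\Gamma$ and of rank one. By Prop.~\ref{casimir}, the trace forms of $\h$ on these two spaces are then equal. Moreover $\h$ is irreducible on $W$, and $\Gamma$ permutes its simple factors transitively. For $m\leq6$ this leaves $\mathfrak{so}_m$, $\mathfrak{sp}_m$, the principal $\fsl_2$, and $\fsl_3\subset\fsl_6$. The ratios of the two trace forms are respectively
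\[
\frac{m-2}{m+2},\qquad\frac{m+2}{m-2},\qquad\text{at most }\frac15,\qquad\frac19 .
\]
None is equal to $1$, and the claim follows.

The exponents of the monomial by which $\gamma\in\Pi$ acts on $R$ are two characters forming a basis of $E[m]$. Choosing $m$-th roots lifts them to a surjection $(a,b)\colon\Pi\to(\ZZ/m^2)^2$. Then $\gamma$ acts on $\omega(K)$ as $X^{a(\gamma)}Y^{b(\gamma)}\otimes w(\gamma)$. The map $w$ is multiplicative up to powers of $\zeta$, so $\det w$ is a character. After translating $K$, we have $\det w=1$. This defines a homomorphism $\Pi\to H_m$. Its image contains $\SL_m$ and maps onto $(\ZZ/m^2)^2$, so it is surjective. The rank formula follows from Prop.~\ref{casimir}, since $K$ has rank $1$ and index $m$.
\end{proof}

\subsection{Existence}
We map $H_m$ to $G$ through the subgroups which carry the commuting triples of \cite{BFM,KS}. Delete from the extended Dynkin diagram the set $I$ of nodes whose label is divisible by $m$, and let $J$ be the set of remaining nodes. Tab.~\ref{seeds} lists the components of $J$ by their labels, in the cases that we need. One component is printed in bold; on the left it is the one containing $\alpha_0$.

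\begin{table}[h]\centering
\begin{tabular}{ccl@{\qquad\qquad}ccl}\toprule
$G$&$m$&Components&$G$&$m$&Components\\\midrule
$G_2$&2&$\mathbf{(1)},(1)$&$F_4$&2&$\mathbf{(3)},(1),(1)$\\
$F_4$&3&$\mathbf{(1,2)},(2,1)$&$E_6$&2&$\mathbf{(3)},(1),(1),(1)$\\
$E_6$&3&$\mathbf{(1,2)},(1,2),(1,2)$&$E_7$&3&$\mathbf{(4,2)},(1,2),(1,2)$\\
$E_7$&4&$\mathbf{(1,2,3)},(1,2,3),(2)$&$E_8$&4&$\mathbf{(5,6,3)},(1,2,3),(2)$\\
$E_8$&6&$\mathbf{(1,2,3,4,5)},(4,2),(3)$&$E_8$&5&$\mathbf{(3,6,4,2)},(1,2,3,4)$\\\bottomrule
\end{tabular}
\caption{Components left after deleting the labels divisible by $m$}\label{seeds}
\end{table}

In each case one reads off the following properties.
\begin{enumerate}
\item[(a)] Each component is of type $A_{n-1}$, where $n$ is the order of the subgroup of $\ZZ/m$ generated by its labels.
\item[(b)] The bold component is of type $A_{m-1}$, consists of long roots, and is adjacent to every node of $I$.
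\item[(c)] The marks $a_i$ with $i\in I$ have greatest common divisor $m$.
\end{enumerate}
Let $L\subset G$ be the connected subgroup of maximal rank with simple roots $\alpha_j$, $j\in J$, and let $S$ be its connected centre.

\begin{lem}\label{embed}
There is a homomorphism $H_m\times S\to L$ which is the identity on $S$ and identifies $\SL_m$ with the simply connected cover of the bold factor. Its image $H$ satisfies $Z_G(H)^0=S$.
\end{lem}

\begin{proof}
The simply connected cover of $[L,L]$ is a product of groups $\SL_n$, one for each component. Its element $\prod_{j\in J}\alpha_j^\vee(e^{2\pi ia_j^\vee/m})$ maps to $1$ in $G$, so it is central. By (a) it projects to a generator of the centre of each factor. Take the power whose bold component is $\zeta^{-1}$. In each other factor, choose a Heisenberg pair whose commutator is the corresponding component of this power. These pairs define the map on $\Lambda_m$, and $(C,\zeta^{-1})$ goes to $1$.

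By (c), a root trivial on $S$ lies in $\sum_{j\in J}\ZZ\alpha_j+\ZZ\tau$, where
\[
\tau=\sum_{i\in I}\frac{a_i}m\alpha_i=-\frac1m\sum_{j\in J}a_j\alpha_j .
\]
Marks and labels agree for long roots. So by (a) and (b), $\tau$ is faithful on the centre of $\SL_m$. A root trivial on $S$ and on this centre is therefore a root of $L$. Hence $Z_G(H)^0\subset L$, and the irreducibility of the Heisenberg pairs gives $Z_G(H)^0=S$.
\end{proof}

\begin{prop}\label{exist}
On every complex elliptic curve there are surjections $\Pi\to G$ with the following charges:
\begin{enumerate}
\item[i)] $d/m$, for $(G,m)$ on the left of Tab.~\ref{seeds} and every $d>1$ prime to $m$;
\item[ii)] $1/m$, for $(G,m)$ on the right of Tab.~\ref{seeds};
\item[iii)] $1/2$ for $E_7$, and $1/3$ for $E_8$.
\end{enumerate}
\end{prop}

\begin{proof}
We treat i) and ii) together, with $d=1$ in ii). Choose an isogeny $E'\to E$ of degree $d$. Prop.~\ref{toron} on $E'$ and Lem.~\ref{isog} give a surjection $\Pi\to H_m$ with $\rk K_U=d\,d_U/m$. An injective homomorphism $\iota\colon X^*(S)\to E$ defines a surjection $\Pi\to S$. The map to $H_m\times S$ is surjective, because $H_m$ has finite abelianization. By Lem.~\ref{embed} we obtain $\rho\colon\Pi\to G$ with image $H$. Its charge is $d/m$, since the bold roots are long.

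For $i\in I$, let $\g_{\pm i}$ be the irreducible $L$-submodule of $\g$ containing the root space of $\pm\alpha_i$. The subalgebra generated by all the $\g_{\pm i}$ is normalized by the root spaces of $\pm\alpha_0,\dots,\pm\alpha_l$, so it is $\g$. By Prop.~\ref{deform} and \eqref{ext1}, it remains to prove
\begin{equation}\label{goal}
\rk K_U>\dim\Phi_0(K_U)
\end{equation}
for every irreducible $H$-submodule $U$ of $\g_{\pm i}$. By (b), such a $U$ is the tensor product of a fundamental representation $U'$ of $\SL_m$, an irreducible representation $U''$ of $\Lambda_m$, and the character $\pm\alpha_i$ of $S$. In particular $\rk K_U>0$.

Suppose that $|I|\geq2$. Then $\alpha_i$ is nontrivial on $S$, and $K_U$ is the translate of a fixed sheaf by $\pm\iota(\alpha_i)$. For general $\iota$ it is smooth at $0$, and \eqref{goal} holds.

Suppose that $|I|=1$. In case i), $U'$ has dimension $m$ and index $1$. The only other case is $(E_8,5)$, where $U'$ has dimension $10$ and index $3$. In both cases $C$ acts on $U''$ by a primitive $m$-th root of unity. So $\dim U''=m$, and $U''$ is isomorphic to its twists by all characters of order dividing $m$. Thus $K_U$ is invariant under translation by $E[m]$, and $\dim\Phi_0(K_U)\leq\dim U/m^2$. This bound is $1$ in case i), where the rank is $d>1$. It is $2$ for $(E_8,5)$, where the rank is $3$. This proves i) and ii).

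For iii), take the Levi subgroup $H=E_6\cdot S$ of $E_7$, respectively $H=E_7\cdot S$ of $E_8$, where $S$ is its connected centre. By ii), $\Pi$ maps onto $H$ with the required charge and with a general $\iota$. The $H$-modules of dimension $27$, respectively $56$, generate $\g$, and $S$ acts nontrivially on them. So \eqref{goal} holds for them, and Prop.~\ref{deform} applies.
\end{proof}

\subsection{The Smallest Charge}
Let $m_G$ be the largest label. It equals $2,3,3,4,6$ for $G_2,F_4,E_6,E_7,E_8$, and it is carried by a single node.

\begin{prop}\label{none}
No surjection $\Pi\to G$ has charge $1/m_G$.
\end{prop}

\begin{proof}
Suppose that one exists. By Thm.~\ref{denom}, for every choice of coordinates on $E$, the point $\eta$ is the vertex of the alcove belonging to the node with label $m_G$. This node has mark $m_G$, and its fundamental coweight lies in the coroot lattice. So $g_2^{m_G}=1$ in all coordinates. Hence the singular points of $K_V$ lie in $E[m_G]$. As $K_V$ is irreducible, each of them has at most $\rk K_V$ vanishing cycles. This gives
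\[
\dim V\leq m_G^2\rk K_V=m_G\,d_V .
\]
For $G_2,F_4,E_6,E_7$ the right side is $4,18,18,48$, and the inequality fails.

For $E_8$ we have $\rk K_\g=10$. The elements $g_1$ and $\mu$ lie in the centralizer of $g_2$, whose Lie algebra is $\mathfrak l=\fsl_6\oplus\fsl_3\oplus\fsl_2$. The space $\Phi_0=\mathfrak l^{g_1}$ has dimension at least $8$, so Lem.~\ref{local} forces $\Phi_0^\mu=0$. Thus $g_1$ and $\mu$ have no common invariants in $\mathfrak l$.

Lift them to matrices in one of the factors $\SL_n$. Their commutator is a scalar, say of order $e$. Their $e$-th powers commute with both matrices, so these powers are scalars. The two matrices therefore generate a matrix algebra of size $e$. Its commutant consists of scalars, so $e=n$. Hence every nontrivial pair of $n$-th roots of unity occurs exactly once as a joint eigenvalue of $(g_1,\mu)$ on $\fsl_n$. At the point $p=(1/3,0)$ we get
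\[
\dim\Phi_p=6+3,\qquad\dim\Phi_p^\mu=1+1 .
\]
Now Lem.~\ref{local} gives $\rk K_\g\geq11$, a contradiction.
\end{proof}

\subsection{The Ranks of the Exceptional Groups}
We can now state the main result.

\begin{thm}\label{main}
Let $E$ be a complex elliptic curve, let $G$ be a simply connected group of exceptional type, and let $U$ be a faithful irreducible representation of $G$. The following conditions on a positive integer $r$ are equivalent:
\begin{enumerate}
\item[i)] there is an irreducible perverse sheaf on $E$ of generic rank $r$ whose Tannaka group is $G$, acting through $U$;
\item[ii)] the rational number $r/d_U$ has denominator at most $m_G$ and is different from $1/m_G$.
\end{enumerate}
For $U=V$ these ranks are those of Tab.~\ref{ranks}.
\end{thm}

\begin{proof}
Condition i) says that $r/d_U$ is the charge of a surjection $\Pi\to G$. It implies ii) by Thm.~\ref{denom} and Prop.~\ref{none}.

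Conversely, $G$ has no nontrivial characters. So by Lem.~\ref{isog}, if a charge occurs on all elliptic curves, then so do its positive multiples. Prop.~\ref{exist}\,i) gives all charges with denominator exactly $m_G$, other than $1/m_G$. By ii) and iii) of the same proposition, we have the charge $1/2$ for $F_4$ and $E_6$, the charges $1/2$ and $1/3$ for $E_7$, and the charges $1/3$, $1/4$ and $1/5$ for $E_8$. Their multiples cover all smaller denominators for these four groups.

For $G_2$ it remains to realize the charge $1$. On every $E$ there are seven-point sheaves. They have rank $2$, and their Tannaka group is $G_2$ in its representation of dimension $7$, see \cite{CDRS}, Lem.~4.1.2 and Thm.~4.2.4.
\end{proof}

\begin{cor}\label{25}
On every complex elliptic curve, the least generic rank of a semisimple perverse sheaf with Tannaka group $E_8$ is $12$. An irreducible such sheaf of rank $12$ is singular exactly at the $25$ points of $E[5]$. Its local monodromy has $4$ independent invariants at the origin and $2$ at each of the other points.
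\end{cor}

\begin{proof}
The least charge is $1/5$. The least positive index is $60$, and among irreducible representations only the adjoint one attains it. For charge $1/5$, Thm.~\ref{denom} shows that $\eta$ is the vertex with label $5$ in all coordinates. So $g_1$ and $g_2$ define a homomorphism $(\ZZ/5)^2\to G$ under which every nonzero element is conjugate to $\exp(2\pi i\eta)$. This element has trace $48-50=-2$ on $\g$. The orthogonality relations give
\[
\dim\Phi_0=\frac{248-48}{25}=8,\qquad \dim\Phi_p=\frac{248+2}{25}=10\quad\text{for }0\neq p\in E[5].
\]
The local invariants have dimension $12-\dim\Phi_p$.
\end{proof}

\end{document}
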